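\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Rr}{\mathbb R}
\newcommand{\Cc}{\mathbb C}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathcal N}
\newcommand{\Mt}{\widetilde{\mathcal M}}
\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathbf s}
\renewcommand{\t}{\mathbf t}
\renewcommand{\d}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\red}{\ensuremath{/\mkern-5mu/}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Exp}{Exp}
\numberwithin{equation}{section}

\begin{document}

\title[Homotopy Lifting and Hamiltonian Quotients]{Homotopy Lifting and the Integrability of Hamiltonian Quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

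\begin{abstract}
Brahic and Fernandes state that the Hamiltonian quotient $\mu^{-1}(0)/G$ of an integrable Dirac manifold $(M,L)$ is integrable if and only if a bundle of $G$-monodromy groups is embedded in the Weinstein groupoid of $L$. We give a short proof of sufficiency by lifting homotopies. Necessity is false as stated, as we show by a Poisson example. We prove that the equivalence holds if one uses the groupoid of $\mu^{-1}(0)$, and that it holds as stated after shrinking $M$ around $\mu^{-1}(0)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,L,G,\mu)$ be a \textbf{Hamiltonian $G$-space}. Thus a connected Lie group $G$ acts by automorphisms on the Dirac manifold $(M,L)$, and $\mu:M\to\g^*$ is an equivariant map with
\[ \psi(\xi):=(\xi_M,\d\mu_\xi)\in\Gamma(L),\qquad \xi\in\g. \]
The moment map is called \textbf{regular} if it is a submersion on each presymplectic leaf. Equivalently, $\d\mu\circ\sharp:L\to\g^*$ is fiberwise surjective, where $\sharp$ is the anchor. If in addition the action is proper and free, then the level set $i:N=\mu^{-1}(0)\hookrightarrow M$ is a principal bundle $\pi:N\to M\red G$, and the equation $\pi^*L_{M\red G}=i^*L$ defines a Dirac structure on its base.

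Suppose that $L$ is integrable, with Weinstein groupoid $\G(L)$. A point $m\in N$ and a loop $g(t)$ in $G$ based at the identity determine the $L$-path
\begin{equation}\label{eq:loop}
 t\longmapsto \psi\bigl(\dot g(t)g(t)^{-1}\bigr)\big|_{g(t)m}.
\end{equation}
The classes of these paths form the \textbf{$G$-monodromy} $\Mt_0\subset\G(L)$. The main theorem of Brahic and Fernandes \cite[Theorem 1.4]{BF} asserts that $L_{M\red G}$ is integrable if and only if $\Mt_0$ is an embedded Lie subgroupoid. They prove the ``if'' part. For the ``only if'' part they give a sketch, under an extra assumption of $1$-connectedness \cite[Remark 4.8]{BF}.

We shall see that the ``only if'' part is false in general, so the statement cannot be proved as it stands. We prove the ``if'' part in full generality, together with two corrected forms of the equivalence:

\begin{thm}\label{thm:main}
Let $(M,L,G,\mu)$ be a Hamiltonian $G$-space with $L$ integrable, the action proper and free, and $\mu$ regular.
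\begin{enumerate}[(i)]
\item If $\Mt_0\subset\G(L)$ is an embedded Lie subgroupoid, then $L_{M\red G}$ is integrable.
\item The Dirac structure $i^*L$ is integrable. Moreover, $L_{M\red G}$ is integrable if and only if the classes of the paths \eqref{eq:loop} in $\G(i^*L)$ form an embedded Lie subgroupoid.
\item The converse of (i) holds if $\G(L)|_N$ has $1$-connected source fibers. This is the case if $\mu$ is proper, and it can always be arranged by replacing $M$ with an invariant open neighborhood of $N$.
\end{enumerate}
\end{thm}

The earlier proofs that we know of construct a quotient groupoid in two stages. In \cite{BF} the action is lifted to the presymplectic groupoid and shown to be inner. The groupoid is then divided by the monodromy, and the result is reduced by a Hamiltonian action of $G\times G$. Bursztyn, Iglesias-Ponte and Lu \cite[\S2]{BIL} and \'Alvarez \cite[Theorem 3.2]{Al} carry out the second stage for arbitrary pullback Lie algebroids. The equivalence in (ii) can be assembled from their results and \cite[Proposition 4.4]{BF}, as \'Alvarez does for the Hopf fibration.

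Our proof takes no quotient of a groupoid, and uses neither the lifted action nor multiplicative forms. It rests on one observation: a null-homotopy in $L_{M\red G}$, lifted with a principal connection, ends at a loop in a $G$-orbit. So the monodromy of $L_{M\red G}$ is controlled by the $G$-monodromy, and the general integrability criterion of Crainic and Fernandes \cite{CF} applies. The lifting step is an elementary instance of the homotopy sequence of Brahic and Zhu \cite{BZ}; we prove it directly. For the reader who prefers to avoid the criterion, we also show how the same step produces an integrating groupoid.

Some hypothesis in (iii) is needed:

\begin{thm}\label{thm:example}
There is a free Hamiltonian circle action, with regular moment map, on an integrable Poisson manifold of dimension $5$, for which $M\red G$ is integrable and $\Mt_0\subset\G(L)$ is not embedded.
\end{thm}

We have not found such an example in the literature. Table \ref{table} collects the conclusions.

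\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}
\hline
\emph{Monodromy in} & \emph{Extra assumption} & \emph{Embeddedness is}\\
\hline\hline
$\G(L)$ & none & sufficient, not necessary\\
\hline
$\G(L)$ & $\mu$ proper, or $M$ suitably shrunk & necessary and sufficient\\
\hline
$\G(i^*L)$ & none & necessary and sufficient\\
\hline
\end{tabular}
\medskip
\caption{Criteria for the integrability of $M\red G$}\label{table}
\end{table}

In Section \ref{sec:dirac} we identify the Lie algebroid of the level set with a pullback. Section \ref{sec:pullback} contains the lifting argument. In Section \ref{sec:ham} we deduce Theorem \ref{thm:main} and give the example.

\section{Dirac Structures and Reduction}\label{sec:dirac}

Given a submersion $\pi:N\to Q$ and a Lie algebroid $B\to Q$, the \textbf{pullback Lie algebroid} \cite{HM} is the subalgebroid
\[ \pi^!B=\{(X,b)\in TN\times B:\ \d\pi(X)=\sharp b\} \]
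of the product $TN\times B$, viewed over $N$. Its two projections are the anchor and a morphism $p:\pi^!B\to B$. The following fact is standard (compare \cite[\S2]{BF}); we include the proof.

\begin{prop}\label{prop:pullback}
Under the hypotheses of Theorem \ref{thm:main}, there is a unique Dirac structure $B=L_{M\red G}$ with $\pi^*B=i^*L$, and there are Lie algebroid isomorphisms
\[ A:=\{a\in L|_N:\ \sharp a\in TN\}\ \cong\ i^*L\ \cong\ \pi^!B \]
which send $\psi(\xi)|_N$ to $(\xi_N,0)$.
\end{prop}

\begin{proof}
By regularity, $A=\Ker(\d\mu\circ\sharp)|_N$ is a subalgebroid of $L$ of rank $\dim N$. The map $(X,\alpha)\mapsto(X,\alpha|_{TN})$ sends $A$ onto $i^*L$ and preserves brackets. An element of its kernel has the form $(0,\d\mu_\xi)\in L$. Since $L$ is isotropic, $\d\mu_\xi$ then vanishes on $\sharp L$ at that point, so $\xi=0$. Thus $i^*L\cong A$ is an invariant Dirac structure on $N$, and it contains the images $(\xi_N,0)$ of the sections $\psi(\xi)$.

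By isotropy again, each element of $i^*L$ has the form $(X,\pi^*\beta)$. Put $p(X,\pi^*\beta)=(\d\pi(X),\beta)$. This map is $G$-invariant and has kernel $\Ker\d\pi$. Its image $B$ is therefore a smooth isotropic subbundle of rank $\dim M\red G$, the only one with $\pi^*B=i^*L$. Each section $(Y,\beta)$ of $B$ lifts to a section $(X,\pi^*\beta)$ of $i^*L$ with $X$ $\pi$-related to $Y$, and the Courant bracket of two lifts is a lift of the bracket. Hence $B$ is Dirac, $p$ is a morphism, and $(\sharp,p):i^*L\to\pi^!B$ is an isomorphism.
\end{proof}

\section{Integrability and Pullbacks}\label{sec:pullback}

\subsection{Paths and groupoids}
We recall what we need from \cite{CF}. As there, the base and the source fibers of a Lie groupoid are Hausdorff, but its space of arrows need not be.

Let $A$ be a Lie algebroid and $I=[0,1]$. An \textbf{$A$-path} is a morphism $a\,\d t:TI\to A$. An \textbf{$A$-homotopy} is a morphism $a\,\d t+b\,\d\eps:T(I\times I)\to A$ with $b=0$ for $t=0,1$. Both may be taken smooth \cite[\S1.3]{CF}. Homotopy classes of $A$-paths form the groupoid $\G(A)$.

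If $A$ is integrable, then $\G(A)$ is its unique integration with $1$-connected source fibers. By Lie's second theorem, each morphism from $A$ to the algebroid of a Lie groupoid $\HH$ integrates to a smooth morphism $\G(A)\to\HH$. In particular, if $\HH$ integrates $A$, an $A$-path $a$ defines an arrow $[a]\in\HH$ which depends only on its homotopy class.

We regard $z\in\Ker\sharp$ as a constant $A$-path. If $\HH$ integrates $A$, there is a diffeomorphism $\Exp$ from a neighborhood of $0_m\in A$ onto a neighborhood of $1_m\in\HH$ such that
\begin{equation}\label{eq:exp}
 \Exp(z)=[z]\quad\text{whenever }\sharp z=0.
\end{equation}
To define it, extend a vector to a section with constant coefficients in a local frame, and follow the corresponding right-invariant vector field for time $1$, starting at the unit.

The \textbf{monodromy group} $\NN_x(B)$ of a Lie algebroid $B$ consists of the elements of the center of $\Ker\sharp_x$ that are $B$-homotopic to $0_x$.

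\begin{thm}[{\cite[\S4.1]{CF}}]\label{thm:CF}
A Lie algebroid $B$ is integrable if and only if no sequence of nonzero elements $z_n\in\NN_{x_n}(B)$ converges to a point of the zero section.
\end{thm}

\subsection{The $G$-monodromy}
For the rest of this section $\pi:N\to Q$ is a principal $G$-bundle, $B\to Q$ is any Lie algebroid, and $A=\pi^!B$ is assumed to be integrable.

Call an $A$-path $a$ \textbf{vertical} if $p\circ a=0$. This means that $a=(\dot c,0)$ for a path $c$ in a fiber of $\pi$. For an integration $\HH$ of $A$, set
\[ K(\HH)=\{[a]:\ a\text{ is a vertical loop}\}\subset\HH. \]
Let $\tilde G$ be the universal cover of $G$. The inclusion $\g\ltimes N\cong\Ker\d\pi\subset A$ integrates to a morphism $\Psi:\tilde G\ltimes N\to\HH$. A loop in a fiber has the form $g(t)m$ with $g$ a loop in $G$, so $K(\HH)$ is the subgroupoid $\Psi(\pi_1(G)\times N)$.

\begin{lem}\label{lem:open}
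$K=K(\HH)$ is an embedded Lie subgroupoid if and only if the units form an open subset of $K$.
\end{lem}

\begin{proof}
$K$ is the union of the countably many smooth sections $\Psi(\gamma,\cdot)$ of $\s$, with $\gamma\in\pi_1(G)$. If it is embedded, it has dimension $\dim N$ by Sard's theorem, so the unit section is open in it. Conversely, the diffeomorphism $h\mapsto h\,\Psi(\gamma,\s(h))$ of $\HH$ preserves $K$ and carries the unit section to $\Psi(\gamma,N)$. So if the unit section is open in $K$, all these sections are, and $K$ is an embedded \'etale subgroupoid.
\end{proof}

\subsection{Lifting of homotopies}
The main step is the following.

\begin{lem}\label{lem:lift}
Let $a$ be an $A$-loop such that $p\circ a$ is $B$-homotopic to the zero path. Then $a$ is $A$-homotopic to a vertical loop.
\end{lem}

\begin{proof}
Let $h:T(I\times I)\to B$ be a homotopy from $p\circ a$ to zero, with base map $f(t,\eps)$. Fix a principal connection. Let $\tilde f(t,\cdot)$ be the horizontal lift of $f(t,\cdot)$ that starts at the base point of $a(t)$. Since $\d\pi\circ\d\tilde f=\d f=\sharp\circ h$, we get a morphism
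\[ (\d\tilde f,h):T(I\times I)\to\pi^!B=A. \]
For $t=0,1$ the path $f(t,\cdot)$ is constant, hence so is its lift. So this morphism is an $A$-homotopy. It starts at $a$ and ends at a loop killed by $p$.
\end{proof}

\begin{thm}\label{thm:pullback}
\begin{enumerate}[(a)]
\item If $K(\HH)$ is embedded for some integration $\HH$ of $A$, then $B$ is integrable.
\item If $B$ is integrable, then $K(\G(A))$ is embedded.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Let $z_n\in\NN_{x_n}(B)$ converge to $0_x$. Choose $m_n\to m$ in $N$ with $\pi(m_n)=x_n$, and put $\hat z_n=(0_{m_n},z_n)\in A$. Then $\hat z_n\to0_m$. By Lemma \ref{lem:lift} and \eqref{eq:exp}, for large $n$,
\[ \Exp(\hat z_n)=[\hat z_n]\in K(\HH). \]
These arrows converge to $1_m$. By Lemma \ref{lem:open} they are eventually equal to $1_{m_n}=\Exp(0_{m_n})$. So $z_n=0$ for large $n$, and Theorem \ref{thm:CF} applies.

(b) Let $q:\G(A)\to\G(B)$ integrate $p$. The map $(\t,q,\s)$ is an immersion at each unit $1_m$, because the kernel of its differential there is $\{a\in A_m:\sharp a=0,\ p(a)=0\}=0$. It is therefore injective near $1_m$. It takes the same value at $k\in K(\G(A))$ and at $1_{\s(k)}$. So every such $k$ close to $1_m$ is a unit, and Lemma \ref{lem:open} applies.
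\end{proof}

Part (b) is a local version of the comparison with a pullback groupoid made in \cite[Remark 4.8]{BF}.

\subsection{An explicit integration}
This subsection is not used in the sequel. It gives a proof of Theorem \ref{thm:pullback}(a) that does not depend on Theorem \ref{thm:CF}. The use of slices follows \cite{Al,BIL}, but Lemma \ref{lem:lift} lets us take a single quotient whose groupoid structure is known in advance.

\begin{prop}
If $K(\HH)$ is embedded for some integration $\HH$ of $A$, then $\G(B)$ is a Lie groupoid integrating $B$. It is the orbit space of the action of $\tilde G\times\tilde G$ on $\G(A)$ given by
\[ (g_1,g_2)\cdot h=\Psi(g_1,\t(h))\,h\,\Psi(g_2,\s(h))^{-1}. \]
\end{prop}

\begin{proof}
The morphism $\G(A)\to\HH$ is injective near each unit and maps $K:=K(\G(A))$ into $K(\HH)$. Hence the units are open in $K$ too.

The morphism $q:\G(A)\to\G(B)$, $[a]\mapsto[p\circ a]$, is constant on orbits, and it is onto because paths in $Q$ lift to $N$. If $q(h)=q(h')$, move $h'$ along its orbit until it has the same source and target as $h$. Then $h^{-1}h'\in K$ by Lemma \ref{lem:lift}. So the fibers of $q$ are the orbits.

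Let $\Sigma,\Sigma'\subset N$ be images of local sections of $\pi$. As $(\t,\s)$ is equivariant, $Z=(\t,\s)^{-1}(\Sigma\times\Sigma')$ is a submanifold and the action map $\tilde G\times\tilde G\times Z\to\G(A)$ is a local diffeomorphism. Points $h,h'\in Z$ of one orbit have the same source and target, so $h^{-1}h'\in K$. If both are close to a given point, then $h^{-1}h'$ is close to a unit, and $h=h'$. Thus small open subsets of such $Z$ are slices meeting each orbit at most once. They form an atlas on $\G(B)$ for which $q$ is a submersion.

Source, target, unit and inversion descend to smooth maps, the first two being submersions. Multiplication is smooth too: lift both factors by local sections of $q$, and make the lifts composable by a smoothly varying element of $\tilde G$. Source fibers are Hausdorff: if a sequence $k_n$ in one of them has limits $k$ and $k'$, then $\t(k)=\t(k')$ and the constant sequence $k_n^{-1}k_n$ converges to $k^{-1}k'$, so $k=k'$.

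Finally, $\d q$ maps $A$ fiberwise onto the algebroid of $\G(B)$, with kernel $\Ker\d\pi=\Ker p$. The action of $G$ on $A$ preserves $p$, so the induced automorphisms of $\G(A)$ preserve $q$, and $\d q$ is $G$-invariant. Hence $\d q=\theta\circ p$ for a vector bundle isomorphism $\theta$. It preserves anchors and brackets because $p$ and $\d q$ do so on lifts of sections of $B$.
\end{proof}

\section{Integrability of Hamiltonian Quotients}\label{sec:ham}

\subsection{Proof of Theorem \ref{thm:main}}
We use the identifications of Proposition \ref{prop:pullback}, under which the paths \eqref{eq:loop} are exactly the vertical loops. By regularity and right translation, $\mu\circ\t$ is a submersion on each source fiber of $\G(L)$. Therefore
\[ \HH:=\G(L)|_N=(\mu\circ\t,\mu\circ\s)^{-1}(0,0) \]
is an embedded Lie subgroupoid with Lie algebroid $A\cong i^*L$, and $K(\HH)=\Mt_0$. Parts (i) and (ii) now follow from Theorem \ref{thm:pullback}. So does the first claim of (iii), since $\HH=\G(A)$ when $\HH$ has $1$-connected source fibers.

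It remains to produce the neighborhood in (iii). We use a retraction of the kind familiar from normal forms around transversals \cite{BLM}. An invariant metric on $L$ gives an equivariant splitting $\lambda:M\times\g^*\to L$ of $\d\mu\circ\sharp$. For $y\in M$, let $\rho_\tau(y)$ be the integral curve through $y$ of the vector field $\sharp\lambda(\,\cdot\,,-\mu(y))$. Then
\[ \mu(\rho_\tau(y))=(1-\tau)\mu(y),\qquad \rho_\sigma(\rho_\tau(y))=\rho_{\tau+\sigma(1-\tau)}(y). \]
Let $U$ be the set of $y$ for which this curve is defined for all $\tau\in I$. It is an invariant open neighborhood of $N$. By the first identity $U=M$ if $\mu$ is proper, and by the second $\rho_\tau(U)\subset U$ for $\tau\in I$. So for $y\in U$ and $\tau\in I$ we have an $L|_U$-path
\[ a_{y,\tau}(t)=\tau\,\lambda\bigl(\rho_{t\tau}(y),-\mu(y)\bigr) \]
from $y$ to $\rho_\tau(y)$, which vanishes if $y\in N$ or $\tau=0$. The maps $h\mapsto[a_{\t(h),\tau}]\,h$ form a deformation retraction of the source fiber of $\G(L|_U)$ at $m\in N$ onto that of $\G(L|_U)|_N$. The former is $1$-connected, hence so is the latter. \qed

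\subsection{An integrable quotient with non-embedded $G$-monodromy}
We now prove Theorem \ref{thm:example}, by cutting down a version of the Hopf example in \cite[\S4.3]{BF}. Let
\[ W=\Cc^2\setminus\{(z_1,0):|z_1|\leq2\},\qquad M=W\times(-1,1). \]
Give $M$ the product of the symplectic form $\omega=\sum\d x_k\wedge\d y_k$ on $W$ and the zero Poisson structure on the interval, whose coordinate we call $r$. Thus
\[ L=\{(X,i_X\omega+c\,\d r):\ X\in TW,\ c\in\Rr\}. \]
Let $G=\Rr/2\pi\Zz$ act by $z\mapsto e^{i\theta}z$, with generator $\xi_M$, and put
\[ \mu(z,r)=\tfrac12\,(1+r^2-|z|^2). \]
Then $\d\mu=i_{\xi_M}\omega+r\,\d r$, so $\mu$ is a moment map. Since $0\notin W$, the action is free and $\mu$ is regular. The action is proper since $G$ is compact. As $1+r^2<4$, we have
\[ N=\{(z,r):\ |z|^2=1+r^2,\ z_2\neq0,\ |r|<1\}. \]

\emph{The $G$-monodromy is not embedded.} In the coordinates $(X,c)$, the algebroid $L$ is the product of $TW$ and the trivial bundle of abelian Lie algebras $\Rr$ over $(-1,1)$. The set $W$ retracts radially onto the sphere of radius $3$, so it is $1$-connected. Hence $L$ is integrable and
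\[ \G(L)=(W\times W)\times(-1,1)\times\Rr. \]
The class of an $L$-path $(\dot z(t),c(t))$ at level $r$ is $(z(1),z(0),r,\int_0^1c\,\d t)$. For the loop $g(t)=2\pi kt$, the path \eqref{eq:loop} has $c=2\pi kr$. Therefore
\[ \Mt_0=\{(z,z,r,2\pi kr):\ (z,r)\in N,\ k\in\Zz\}. \]
Take $k=1$, $z=(0,\sqrt{1+r^2})$ and $r\neq0$. These arrows are not units, but they converge to a unit as $r\to0$. By Lemma \ref{lem:open}, $\Mt_0$ is not embedded.

\emph{The quotient is integrable.} Each orbit in $N$ has exactly one point with $z_2$ real and positive. So
\[ M\red G=\{(w,r)\in\Cc\times(-1,1):\ |w|^2<1+r^2\}, \]
and $\sigma(w,r)=(w,\sqrt{1+r^2-|w|^2},r)$ is a global section of $\pi$. It follows that $L_{M\red G}=\sigma^*i^*L$. Since $\sigma^*\omega=\d x_1\wedge\d y_1$, the quotient is an open subset of the product of the symplectic plane and the zero Poisson structure on $\Rr$. It is integrated by the restriction of $(\Cc\times\Cc)\times T^*\Rr$ to that open subset. \qed

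\begin{rem}
In this example a $G$-orbit in $N$ is contractible in its symplectic leaf, but not in $N$. The source fibers of $\G(L)|_N$ are homotopy equivalent to a circle, so the extra assumption of \cite[Remark 4.8]{BF} fails. The groupoid $\G(L)$ records discs that leave the level set, and these have no bearing on $M\red G$.
\end{rem}

\begin{thebibliography}{BLM}

\bibitem[Al]{Al} D.~\'Alvarez, \emph{Integrability of quotients in Poisson and Dirac geometry}, arXiv:1910.06164.

\bibitem[BF]{BF} O.~Brahic and R.~L.~Fernandes, \emph{Integrability and reduction of Hamiltonian actions on Dirac manifolds}, Indag. Math. \textbf{25} (2014), 901--925. Statements and numbering are quoted from arXiv:1311.7398.

\bibitem[BZ]{BZ} O.~Brahic and C.~Zhu, \emph{Lie algebroid fibrations}, Adv. Math. \textbf{226} (2011); arXiv:1001.4904.

\bibitem[BIL]{BIL} H.~Bursztyn, D.~Iglesias-Ponte and J.-H.~Lu, \emph{Dirac geometry and integration of Poisson homogeneous spaces}, arXiv:1905.11453.

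\bibitem[BLM]{BLM} H.~Bursztyn, H.~Lima and E.~Meinrenken, \emph{Splitting theorems for Poisson and related structures}, J. Reine Angew. Math. \textbf{754} (2019), 281--312.

\bibitem[CF]{CF} M.~Crainic and R.~L.~Fernandes, \emph{Integrability of Lie brackets}, Ann. of Math. (2) \textbf{157} (2003), 575--620.

\bibitem[HM]{HM} P.~J.~Higgins and K.~Mackenzie, \emph{Algebraic constructions in the category of Lie algebroids}, J. Algebra \textbf{129} (1990), 194--230.

\end{thebibliography}

\end{document}
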